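\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,enumitem,a4wide}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{itemsep=\smallskipamount,label=\textnormal{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathfrak e}
\newcommand{\dd}{\mathrm d}
\newcommand{\rH}{\widetilde H}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Vanishing and injectivity theorems for tropical fans}
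\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees in which the Kawamata--Viehweg vanishing theorem holds for tropical fans that satisfy the Hodge index theorem. For a big non-negative convex function on a fan of dimension $d$, the expected vanishing holds in degrees zero and one, whereas the Betti numbers in degrees $2,\dots,d-2$ can be prescribed at will. In dimension four, all the star fans of the counterexamples satisfy hard Lefschetz and the Hodge--Riemann relations modulo numerical equivalence.

In contrast, we prove that Koll\'ar's injectivity theorem holds in all degrees. This applies to the Bergman fan of any matroid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Amini and Piquerez identify in~\cite{AP24} the Chow ring of a fan with a part of the tropical cohomology of its compactification, and they give a numerical criterion for a class in this ring to be ample. Together with~\cite{AHK,AP23}, this equips tropical fans with a Hodge theory and a theory of positivity. In complex geometry, these two theories combine to produce the vanishing theorem of Kodaira for ample divisors, that of Kawamata and Viehweg for nef divisors, and the injectivity theorem of Koll\'ar. The purpose of this paper is to decide whether the last two follow from the Hodge theory of fans. The answer is no for the first of them and yes for the second.

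\subsection{Overview of the main results}

Let $\Sigma$ be a quasi-projective simplicial tropical fan of dimension $d$ in $N_\R$, with positive weights. Following Ross~\cite{Ros}, we call $\Sigma$ \emph{Lorentzian} if the Hodge index theorem holds on all its star fans. Bergman fans of matroids are Lorentzian, and so are all the Chow--K\"ahler fans of~\cite{AP23}. Definitions are recalled in Section~\ref{sec:prel}.

For a set $Q$ of rays, let $\Delta_Q$ be the simplicial complex formed by the cones of $\Sigma$ whose rays all lie in $Q$. For a conewise linear function $f$, we write $\Delta_f$ for the complex associated with the set of rays on which $f$ is positive. It has the homotopy type of the open subset $\{f>0\}$ of $|\Sigma|$. These complexes compute the cohomology of line bundles. If $f$ is integral and $D_f$ is the corresponding divisor on the complex toric variety $\PP_\Sigma$, then
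\[
H^k\bigl(\PP_\Sigma,\mathcal O(-D_f)\bigr)\simeq\bigoplus_{m}\rH^{k-1}(\Delta_{f-m},\C),
\]
where $m$ runs over the integral linear functions, see~\cite[Section~9.1]{CLS}.

Convex functions play the role of nef divisors. The \emph{numerical dimension} $\nu(f)$ of a convex function $f$ is the largest $j$ such that $\deg(f^j\omega^{d-j})>0$, for $\omega$ an ample class. We say that $f$ is \emph{big} if $\nu(f)=d$. The Kawamata--Viehweg theorem thus translates into the assertion
\begin{equation}\label{eq:KV}
\rH_q(\Delta_f)=0\qquad\text{for } q<\nu(f)-1.\tag{KV}
\end{equation}
The basic case is that of a linear map $\pi\colon N_\R\to\R^d$ which is injective on some facet of $\Sigma$. The pullback of a polyhedral gauge is then big, and \eqref{eq:KV} predicts that the reduced homology of $|\Sigma|\smallsetminus\ker\pi$ is concentrated in degree $d-1$.

Our first theorem shows that this prediction is false.

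\begin{thm}[Failure of Kawamata--Viehweg vanishing]\label{thm:failure}
Let $d\geq4$ and let $q_1,\dots,q_r$ be any integers between $2$ and $d-2$. There exist a unimodular Lorentzian fan $\Sigma$ of dimension $d$, a linear map $\pi\colon N_\R\to\R^d$, and a convex function $f\geq0$ on $N_\R$ with zero set $\ker\pi$, such that $f$ is conewise linear and big on $\Sigma$, and
\[
|\Sigma|\smallsetminus\ker\pi\ \simeq\ \Delta_f\ \simeq\ S^{d-1}\vee S^{q_1}\vee\dots\vee S^{q_r}.
\]
If $d=4$, the Chow rings modulo numerical equivalence of $\Sigma$ and of all its star fans satisfy hard Lefschetz and the Hodge--Riemann relations, in all degrees and for all ample classes.
\end{thm}

The restriction $q_s\geq 2$ cannot be removed, and dimension four is the first in which such examples exist.

\begin{thm}[Vanishing in low degrees]\label{thm:low}
Let $\Sigma$ be a Lorentzian fan and let $f\geq0$ be a convex function on $\Sigma$. Then $\rH_q(\Delta_f)=0$ whenever $q\leq1$ and $q<\nu(f)-1$.
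\end{thm}

Here and in the next theorem, convexity is understood in the local sense of~\cite{AHK,AP24}. The function need not extend to a convex function on $N_\R$.

Koll\'ar's theorem~\cite{Kol} says that, for a semiample line bundle $L$ on a complex projective manifold, multiplication by a non-zero section of a power of $L$ is injective on the cohomology of $K+L$. On fans, it holds with no restriction on the degree.

\begin{thm}[Tropical Koll\'ar injectivity]\label{thm:inj}
Let $\Sigma$ be a Lorentzian fan and let $f$ be a convex function on $\Sigma$. Let $g\geq0$ be a conewise linear function such that $g-f$ is linear, and let $Q$ be the set of rays on which $f$ or $g$ is positive. Then the map
\[
\rH_q(\Delta_f)\longrightarrow\rH_q(\Delta_Q)
\]
is injective for every $q$.
\end{thm}

We deduce the following statement, which only involves the support of the fan.

\begin{thm}\label{thm:cones}
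Let $\Sigma$ be the Bergman fan of a loopless matroid, realizable or not, or more generally a rational Lorentzian fan. Let $K\subseteq N_\R$ be a rational polyhedral convex cone, and let $L$ be the largest linear subspace contained in $K$. The inclusion
\[
|\Sigma|\smallsetminus K\ \hookrightarrow\ |\Sigma|\smallsetminus L
\]
is injective on homology in all degrees.
\end{thm}

\subsection{A canonical description of the cohomology}

Theorems~\ref{thm:low} and~\ref{thm:inj} rely on the fact that, below the top degree, cohomology classes of $\Delta_f$ have canonical representatives with very constrained support.

Denote by $x_i$ the class of a ray $i$ in the Chow ring, and by $f_i$ the value of $f$ on the generator of $i$. For a cone $\sigma$, let $x_\sigma$ and $f_\sigma$ be the products of these over the rays of $\sigma$. We write $z\equiv0$ if $z$ is numerically trivial. To a $(k-1)$-cochain $\alpha$ on $\Delta_f$ and an oriented face $\tau$ with $k-1$ vertices, we attach the classes
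\begin{equation}\label{eq:classes}
a_\tau\coloneqq\sum_i f_i\,\alpha_{i\tau}\,x_i\in A^1(\Sigma),
\qquad
\gamma\coloneqq\sum_{|\sigma|=k}f_\sigma\,\alpha_\sigma^2\,x_\sigma\in A^k(\Sigma).
\end{equation}

\begin{thm}[Canonical representatives]\label{thm:harmonic}
Let $f$ be a convex function on a Lorentzian fan $\Sigma$, and let $0\leq k<d$. Each class in $\rH^{k-1}(\Delta_f)$ contains a unique cocycle $\alpha$ such that $a_\tau x_\tau\equiv0$ for all $\tau$. It has the following properties.
\begin{enumerate}
\item If $\alpha_\sigma\neq0$, then $fx_\sigma=0$, and no ray $i$ with $f_i<0$ is adjacent to $\sigma$.
\item We have $\gamma x_i\equiv0$ for every ray $i$ with $f_i\neq0$.
\end{enumerate}
\end{thm}

In particular, a non-zero class produces an effective tropical cycle $\gamma$ of codimension $k$ in $\Sigma$, supported in the zero set of $f$.

\subsection{Earlier work}

Hacking~\cite{Hac} used mixed Hodge theory to show that the link of a sufficiently regular tropicalization has rational homology only in top degree. Adiprasito and Bj\"orner~\cite{AB} treated the part of a Bergman fan lying in a generic half-space, and Hiatt, Simpson, Wang and Wu~\cite{HSWW} did so for regular tropicalizations. Eur, Fink and Larson~\cite{EFL} proved vanishing theorems for matroids and line bundles coming from generalized permutohedra.

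The closest work is the recent preprint~\cite{gP}. It proves vanishing for strictly convex functions from the Hodge--Riemann relations in degree one. It extends this to big convex functions under an additional hypothesis modeled on Kodaira's lemma, which it verifies for realizable matroids. Theorem~\ref{thm:failure} shows that, for Lorentzian fans, an additional hypothesis is necessary.

The identity behind Theorem~\ref{thm:harmonic} is an instance of Garland's method~\cite{Gar}. The link between the Hodge index theorem and spectral estimates of this kind appears in~\cite{ALOV,SvH}, and I claim no novelty for the strictly convex case. The idea of deriving injectivity from the equality case of a Bochner formula is due to Enoki~\cite{Eno}.

I stress what is not proved here. The fans of Theorem~\ref{thm:failure} are not tropical homology manifolds. Whether \eqref{eq:KV} holds in degrees $q\geq2$ for the Bergman fan of every matroid is not decided in this paper, see Section~\ref{sec:smooth}.

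\subsection{Organization}

Section~\ref{sec:prel} gathers the background. In Section~\ref{sec:bochner}, we establish the Bochner identity and prove Theorem~\ref{thm:harmonic}. Theorems~\ref{thm:inj} and~\ref{thm:cones} are deduced in Section~\ref{sec:inj}, and Theorem~\ref{thm:low} in Section~\ref{sec:low}. Section~\ref{sec:construction} contains the proof of Theorem~\ref{thm:failure} and depends only on Section~\ref{sec:prel}. Complements are collected in Section~\ref{sec:discussion}.

\subsection*{Convention}

Homology, cohomology and Chow rings have real coefficients unless otherwise stated. We identify a simplicial cone with its set of rays.

\section{Preliminaries}\label{sec:prel}

\subsection{Tropical fans and convex functions}

Let $\Sigma$ be a simplicial fan of pure dimension $d$ in $N_\R$. We fix a generator $\e_i$ of each ray $i$, primitive if $\Sigma$ is rational. A ray $i\notin\sigma$ is \emph{adjacent} to $\sigma$ if $\sigma\cup\{i\}$ is a cone.

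The Chow ring $A^\bullet(\Sigma)$ is the quotient of $\R[x_i]$ by the monomials whose support is not a cone and by the sums $\sum_i m(\e_i)x_i$, for $m$ a linear form. We regard a \emph{tropical fan} as such a fan together with a linear form $\deg\colon A^d(\Sigma)\to\R$ such that $\deg(x_\eta)>0$ for every facet $\eta$. For unimodular fans, this is the same as a positive balanced weight $\eta\mapsto\deg(x_\eta)$, see~\cite[Section~2]{AP24}. An element $z\in A^j(\Sigma)$ is \emph{numerically trivial} if $\deg(zz')=0$ for all $z'\in A^{d-j}(\Sigma)$. We denote by $\bar A^\bullet(\Sigma)$ the quotient by these elements.

A conewise linear function $f$ and its class $\sum f_ix_i$ are denoted by the same letter. The function is \emph{convex} if, for each cone $\sigma$, there is a linear form $\lambda$ such that $f-\lambda$ is zero on $\sigma$ and non-negative on the rays adjacent to $\sigma$. In this case,
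\begin{equation}\label{eq:convex}
fx_\sigma=\sum_{i\text{ adjacent to }\sigma}c_i\,x_ix_\sigma\qquad\text{with }c_i=(f-\lambda)(\e_i)\geq0.
\end{equation}
If the $c_i$ can always be chosen positive, then $f$ is \emph{strictly convex} and its class is \emph{ample}. The fan is \emph{quasi-projective} if it has an ample class.

Fix an ample class $\omega$, and set
\[
\ang z\coloneqq\deg(z\,\omega^{d-j})\qquad\text{for }z\in A^j(\Sigma).
\]
Repeated use of \eqref{eq:convex} gives $\ang{x_\sigma}>0$ for every cone $\sigma$, and $\ang{g_1\cdots g_jx_\sigma}\geq0$ for convex functions $g_1,\dots,g_j$. It also shows that, for $f$ convex and $|\sigma|<d$,
\begin{equation}\label{eq:null}
\ang{fx_\sigma}=0\quad\Longrightarrow\quad fx_\sigma=0.
\end{equation}
For any conewise linear $g$, the function $C\omega-g$ is convex when $C$ is large. Hence $\nu(f)$ does not depend on $\omega$, and $\ang{f^j}>0$ for all $j\leq\nu(f)$.

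\subsection{Lorentzian fans}

A quasi-projective tropical fan $\Sigma$ is \emph{Lorentzian} if, for each star fan $\Sigma^\tau$ of dimension $n\geq2$ and all ample classes $\omega_1,\dots,\omega_{n-2}$ on $\Sigma^\tau$, the form $\deg(uv\,\omega_1\cdots\omega_{n-2})$ on $A^1(\Sigma^\tau)$ has exactly one positive eigenvalue. The restriction $A^1(\Sigma)\to A^1(\Sigma^\tau)$ is surjective and preserves ampleness, and degrees on $\Sigma^\tau$ are computed by multiplying by $x_\tau$. By passing to the limit, we see that the form
\[
(u,v)\longmapsto\deg(uv\,g_1\cdots g_{n-2}\,x_\tau)
\]
on $A^1(\Sigma)$ has at most one positive eigenvalue whenever the $g_j$ are convex.

We use the following results of Ross~\cite{Ros}, see also Br\"and\'en and Leake~\cite{BL}.

\begin{th}\end{th}
\begin{thm}[Ross]\label{thm:ross}
Let $\Sigma$ be a quasi-projective tropical fan.
\begin{enumerate}
\item $\Sigma$ is Lorentzian if and only if the link of each cone of dimension at most $d-2$ is connected and, for each cone $\tau$ of dimension $d-2$, the form $\deg(uv\,x_\tau)$ has exactly one positive eigenvalue.
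\item Among quasi-projective tropical fans, being Lorentzian depends only on the weighted support.
\end{enumerate}
\end{thm}

The Hodge--Riemann relations in degree one on all star fans imply the conditions in~(1). Indeed, a disconnected link would split an ample class into two orthogonal classes of positive square. Thus Bergman fans~\cite{AHK} and Chow--K\"ahler fans~\cite{AP23} are Lorentzian.

\subsection{The equality case in the Hodge index theorem}

We will repeatedly use the following fact.

\begin{lemma}\label{lem:linear}
Let $B$ be a symmetric bilinear form with at most one positive eigenvalue. Let $v\notin\rad B$ satisfy $B(v,v)\geq0$, and let $u$ satisfy $B(u,v)=0$. Then $B(u,u)\leq0$. In case of equality, $u\in\R v+\rad B$, and even $u\in\rad B$ if $B(v,v)>0$.
\end{lemma}

\begin{proof}
Modulo its radical, $B$ has signature $(1,n)$ for some $n\geq0$. If $B(v,v)>0$, then $v^\perp$ is negative definite. If $B(v,v)=0$, then $v^\perp/\R v$ is negative definite.
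\end{proof}

\begin{lemma}\label{lem:index}
Let $\Sigma$ be Lorentzian, let $\tau$ be a cone with $|\tau|\leq d-2$, and let $u\in A^1(\Sigma)$ satisfy $\ang{ux_\tau}=0$. Then $\ang{u^2x_\tau}\leq0$, with equality if and only if $ux_\tau\equiv0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:linear} with $v=\omega$ gives the inequality. In case of equality, it gives $\ang{ux_ix_\tau}=0$ for all rays $i$, which concludes if $|\tau|=d-2$.

We proceed by descending induction on $|\tau|$. Write $\omega x_\tau=\sum c_ix_ix_\tau$ as in \eqref{eq:convex}, with all $c_i>0$. Then $0=\sum c_i\ang{u^2x_ix_\tau}$. By induction, each term is non-positive, hence zero, and so $ux_ix_\tau\equiv0$ for each $i$ adjacent to $\tau$. The classes $x_ix_\tau$ span $x_\tau A^1(\Sigma)$, and therefore $ux_\tau\equiv0$.
\end{proof}

Applied to the star fans, this lemma says that all the rings $\bar A^\bullet(\Sigma^\tau)$ satisfy hard Lefschetz and the Hodge--Riemann relations in degrees zero and one.

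\section{The Bochner identity and proof of Theorem~\ref{thm:harmonic}}\label{sec:bochner}

Let $P$ be the set of rays $i$ with $f_i>0$, and set $f^+\coloneqq\sum_{i\in P}f_ix_i$.

\subsection{A metric on cochains}

Let $C^k$ be the space of alternating functions on $P^k$ that vanish on the tuples which do not span a cone. In particular, $C^0=\R$. With the simplicial differential $\dd$, the complex $C^\bullet$ has cohomology $\rH^{k-1}(\Delta_f)$ in degree $k$. We endow $C^k$ with the Euclidean norm
\[
\|\alpha\|^2\coloneqq\sum_{|\sigma|=k}f_\sigma\ang{x_\sigma}\,\alpha_\sigma^2.
\]
Here and below, sums over $\sigma$ or $\tau$ run over the faces of $\Delta_f$, each taken with one orientation. The adjoint of $\dd$ is given by
\begin{equation}\label{eq:adjoint}
(\dd^*\alpha)_\tau=\frac1{\ang{x_\tau}}\sum_if_i\ang{x_ix_\tau}\,\alpha_{i\tau}=\frac{\ang{a_\tau x_\tau}}{\ang{x_\tau}}.
\end{equation}

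\subsection{The identity}

\begin{prop}\label{prop:bochner}
For $0\leq k<d$ and $\alpha\in C^k$, we have
\[
\|\dd\alpha\|^2+\sum_{|\tau|=k-1}f_\tau\ang{a_\tau^2x_\tau}=\sum_{|\sigma|=k}f_\sigma\,\alpha_\sigma^2\,\ang{f^+x_\sigma}.
\]
\end{prop}

\begin{proof}
Let $\eta$ be a face with $k+1$ vertices. The expansion of $(\dd\alpha)_\eta^2$ contains the term $\alpha_\sigma^2$ for each facet $\sigma$ of $\eta$. It also contains the term $-2\alpha_{i\tau}\alpha_{j\tau}$ for each pair $\{i,j\}\subseteq\eta$, where $\tau=\eta\smallsetminus\{i,j\}$. Setting
\[
R\coloneqq\sum_{|\tau|=k-1}f_\tau\sum_{i\neq j}f_if_j\,\alpha_{i\tau}\alpha_{j\tau}\ang{x_ix_jx_\tau},
\]
we thus obtain
\[
\|\dd\alpha\|^2=\sum_\sigma f_\sigma\alpha_\sigma^2\sum_{i\in P\smallsetminus\sigma}f_i\ang{x_ix_\sigma}-R.
\]
On the other hand, expanding $a_\tau^2$ gives
\[
\sum_\tau f_\tau\ang{a_\tau^2x_\tau}=\sum_\sigma f_\sigma\alpha_\sigma^2\sum_{i\in\sigma}f_i\ang{x_ix_\sigma}+R.
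\]
We add the two equalities.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:harmonic}}

Each cohomology class contains a unique cocycle $\alpha$ with $\dd^*\alpha=0$. By \eqref{eq:adjoint}, the conditions $a_\tau x_\tau\equiv0$ imply $\dd^*\alpha=0$. This proves uniqueness.

Conversely, suppose that $\dd\alpha=0$ and $\dd^*\alpha=0$. By \eqref{eq:adjoint} and Lemma~\ref{lem:index}, every term on the left in Proposition~\ref{prop:bochner} is non-positive. Every term on the right is non-negative, because
\[
\ang{f^+x_\sigma}=\ang{fx_\sigma}+\sum_{f_i<0}|f_i|\,\ang{x_ix_\sigma}
\]
and no ray with $f_i<0$ belongs to $\sigma$. So all the terms vanish. Lemma~\ref{lem:index} now gives $a_\tau x_\tau\equiv0$, and \eqref{eq:null} gives~(1).

It remains to prove~(2). For $f_i<0$, it follows from~(1). If $k=0$, then $\dd\alpha=0$ forces $\alpha=0$ or $P=\varnothing$, and there is nothing more to show. So let $k\geq1$ and $i\in P$. We have
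\[
k!\,\gamma x_i=\sum_{j_1,\dots,j_k\in P}\alpha_{j_1\dots j_k}^2\,(f_{j_1}x_{j_1})\cdots(f_{j_k}x_{j_k})\,x_i.
\]
A term can be non-zero only if $\{i,j_1,\dots,j_k\}$ is a cone. In that case the cocycle relation, which remains valid when indices are repeated, reads
\[
\alpha_{j_1\dots j_k}=\sum_{s=1}^k\alpha_{j_1\dots j_{s-1}\,i\,j_{s+1}\dots j_k}.
\]
Substitute this for one of the two factors $\alpha_{j_1\dots j_k}$. In the $s$-th resulting sum, the new factor does not depend on $j_s$. Summing over $j_s$ first therefore yields a multiple of $a_\tau x_\tau x_i$, where $\tau$ consists of the remaining indices. These classes are all numerically trivial. \qed

\section{Proof of Theorems~\ref{thm:inj} and~\ref{thm:cones}}\label{sec:inj}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
We show that the restriction $\rH^{k-1}(\Delta_Q)\to\rH^{k-1}(\Delta_f)$ is surjective. For $k\geq d$, this holds because $\Delta_Q$ has dimension at most $d-1$.

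Let $k<d$, and let $\alpha$ be a canonical representative. By part~(1) of Theorem~\ref{thm:harmonic}, we have $\gamma f=0$. Since $f$ and $g$ have the same class, part~(2) gives
\[
0=\ang{\gamma g}=\sum_{j\notin P}g_j\ang{\gamma x_j}=\sum_{j\notin P}\sum_\sigma g_j\,f_\sigma\,\alpha_\sigma^2\,\ang{x_jx_\sigma}.
\]
All the terms in the last sum are non-negative. Hence no ray of $Q\smallsetminus P$ is adjacent to a face $\sigma$ with $\alpha_\sigma\neq0$. The extension of $\alpha$ by zero is therefore a cocycle on $\Delta_Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Write $K=\{\lambda_1\leq0,\dots,\lambda_n\leq0\}$, so that $L=\bigcap_j\ker\lambda_j$. For each $j$ in turn, we perform stellar subdivisions at the points where $\lambda_j$ changes sign on a two-dimensional cone. We obtain a quasi-projective refinement on whose cones each $\lambda_j$ has constant sign. It is Lorentzian by Theorem~\ref{thm:ross}.

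On this refinement, the functions
\[
f\coloneqq\sum_j\max(\lambda_j,0)\qquad\text{and}\qquad g\coloneqq\frac12\sum_j|\lambda_j|
\]
are conewise linear and convex, and their difference is linear. Their zero sets are $K$ and $L$. The inclusion in the statement is thus homotopy equivalent to $\Delta_f\hookrightarrow\Delta_g=\Delta_Q$, and Theorem~\ref{thm:inj} applies.
\end{proof}

\section{Vanishing in low degrees: proof of Theorem~\ref{thm:low}}\label{sec:low}

In this section, $f\geq0$. If $\nu(f)\geq1$, then $P$ is non-empty, which settles degree $-1$.

Suppose that $\nu(f)\geq2$, and let $\alpha$ be a canonical representative with $k=1$. Theorem~\ref{thm:harmonic} gives $\ang{\gamma f}=\ang{\gamma^2}=0$. Since $\ang{f^2}>0$, Lemma~\ref{lem:linear} yields $\ang\gamma=0$, that is, $\|\alpha\|=0$. This settles degree zero.

From now on, we assume that $\ang{f^3}>0$ and that $\alpha$ is a canonical representative with $k=2$. We must show that $\alpha=0$. For a ray $i$, let $B_i(u,v)\coloneqq\ang{uvx_i}$. We set
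\[
Z\coloneqq\{i\in P\mid fx_i=0\}.
\]
For $i\in P\smallsetminus Z$, we have $B_i(f,\omega)=\ang{fx_i}>0$ by \eqref{eq:null}, and $B_i(f,f)\geq0$. So Lemma~\ref{lem:linear} applies to $B_i$ with $v=f$.

\subsection{A connectedness lemma}

The following is a variant of Ramanujam's argument for surfaces.

\begin{lemma}\label{lem:connected}
Let $J\subseteq P\smallsetminus Z$. Suppose that $\ang{f^2x_i}=0$ and $\ang{fx_ix_l}=0$ for all $i\in J$ and $l\in P\smallsetminus J$. Then $J$ is empty.
\end{lemma}

\begin{proof}
Let $u\coloneqq\sum_{i\in J}f_ix_i$. The assumptions give $\ang{fu^2}=\ang{f^2u}=0$. By Lemma~\ref{lem:linear}, $u$ is in the radical of the form $(v,v')\mapsto\ang{fvv'}$. Pairing with $\omega$, we get $\sum_{i\in J}f_i\ang{fx_i}=0$, a sum of positive terms.
\end{proof}

\subsection{The support of the cocycle}

\begin{lemma}\label{lem:support}
If $\alpha_{ij}\neq0$, then $i$ and $j$ belong to $Z$.
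\end{lemma}

\begin{proof}
Let $J$ be the set of $i\in P\smallsetminus Z$ that lie on an edge in the support of $\alpha$, and let $i\in J$. Write $a_i=a_i^+-a_i^-$ according to the signs of the coefficients in \eqref{eq:classes}. Since $a_i\in\rad B_i$, we have
\[
B_i(a_i^+,\omega)=B_i(a_i^-,\omega)>0\qquad\text{and}\qquad B_i(a_i^+,a_i^+)=B_i(a_i^+,a_i^-)\geq0.
\]
Moreover, $B_i(a_i^+,f)=0$ by Theorem~\ref{thm:harmonic}. By Lemma~\ref{lem:linear}, $a_i^+$ is a positive multiple of $f$ modulo $\rad B_i$. In particular, $\ang{f^2x_i}=0$.

Let $l\in P$ be such that $l\neq i$ and $\ang{fx_ix_l}\neq0$. Then $l\notin Z$ and $B_i(a_i^+,x_l)\neq0$. So there is $j$ with $\alpha_{ij}\neq0$ such that $\{i,j,l\}$ is a cone. The relation $\alpha_{ij}=\alpha_{il}+\alpha_{lj}$ shows that $l\in J$. We conclude by Lemma~\ref{lem:connected}.
\end{proof}

\subsection{A quartic identity}

For $i\in P$, set $b_i\coloneqq\sum_jf_j\alpha_{ij}^2x_j$. Then $\sum_if_ib_ix_i=2\gamma$, and $b_i=0$ for $i\notin Z$ by Lemma~\ref{lem:support}.

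\begin{lemma}\label{lem:quartic}
We have $\sum_{i\in P}f_iB_i(b_i,b_i)=0$.
\end{lemma}

\begin{proof}
Consider the symmetric tensor $T_{ijl}\coloneqq f_if_jf_l\ang{x_ix_jx_l}$, where $i,j,l\in P$ need not be distinct. Theorem~\ref{thm:harmonic} gives, for all $i,j$,
\[
\alpha_{ij}\sum_lT_{ijl}=0\qquad\text{and}\qquad\sum_lT_{ijl}\,\alpha_{il}=0.
\]
Summing over all three indices, we infer that $\sum T_{ijl}\alpha_{ij}^4=0$ and $\sum T_{ijl}\alpha_{ij}^3\alpha_{il}=0$. The same holds after permuting the indices. If $T_{ijl}\neq0$, then $\alpha_{jl}=\alpha_{il}-\alpha_{ij}$. Hence
\[
0=\sum T_{ijl}\,\alpha_{jl}^4=6\sum T_{ijl}\,\alpha_{ij}^2\alpha_{il}^2=6\sum_if_iB_i(b_i,b_i).\qedhere
\]
\end{proof}

\subsection{End of the proof}

The matrix $(\ang{x_ix_j})_{i,j\in Z}$ is negative definite. Indeed, it is negative semidefinite by Lemma~\ref{lem:linear}, since $\ang{f^2}>0$ and $fx_i=0$ for $i\in Z$. Its off-diagonal entries are non-negative. So if $(u_i)$ is isotropic, then so is $(|u_i|)$. Lemma~\ref{lem:linear} then gives $\sum|u_i|\ang{x_i}=0$, whence $u_i=0$ for all $i$.

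We can therefore find $c=\sum_{i\in Z}c_ix_i$ such that
\begin{equation}\label{eq:poisson}
\ang{cx_i}=\ang{b_ix_i}\qquad\text{for all }i\in Z.
\end{equation}
We have $fc=0$, and $\ang{\gamma c}=0$ by Theorem~\ref{thm:harmonic}. Combined with Lemma~\ref{lem:quartic}, this gives
\[
\sum_{i\in P}f_i\,B_i(b_i-c,\,b_i-c)=0-4\ang{\gamma c}+\ang{fc^2}=0.
\]
Each term on the left is non-positive by Lemma~\ref{lem:linear}. For $i\in Z$, the class $b_i-c$ is $B_i$-orthogonal to $\omega$, by \eqref{eq:poisson}. For $i\notin Z$, it equals $-c$ and is $B_i$-orthogonal to $f$. So all the terms vanish, and for each $i\in P\smallsetminus Z$ there is a real number $t_i$ with $c-t_if\in\rad B_i$.

Let $J$ be the set of $i\in P\smallsetminus Z$ with $t_i\neq0$. For $i,l\in P\smallsetminus Z$, we have
\[
t_i\ang{f^2x_i}=\ang{cfx_i}=0\qquad\text{and}\qquad t_i\ang{fx_ix_l}=\ang{cx_ix_l}=t_l\ang{fx_ix_l}.
\]
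Since also $\ang{fx_ix_l}=0$ for $l\in Z$, Lemma~\ref{lem:connected} shows that $J$ is empty. Thus $\ang{cx_i}=0$ for $i\in P\smallsetminus Z$, and
\[
0=\ang{cf}=\sum_{i\in Z}f_i\ang{b_ix_i}=2\ang\gamma=2\|\alpha\|^2.
\]
This proves Theorem~\ref{thm:low}. \qed

\section{Proof of Theorem~\ref{thm:failure}}\label{sec:construction}

Set $k_s\coloneqq q_s+1$, so that $3\leq k_s\leq d-1$.

The construction is guided by the following picture. Start with the intersection numbers of a variety that carries a big and nef class $a$. Modify them as if this variety contained a subvariety of codimension $k_s$, contracted by $a$, with a product neighborhood and a transversal singularity that has been resolved. Kodaira's lemma forbids this in algebraic geometry. We will see that the Hodge index theorem does not, provided that $k_s\geq3$ and that a single boundary divisor of class $a$ passes through the subvariety.

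\subsection{An auxiliary variety}\label{sec:aux}

Let $k\geq3$. In $\PP^k_\C$, take independent hyperplanes $L_1,\dots,L_k$ and a general hypersurface $S$ of degree $k+1$. For $i=1,\dots,k$ in turn, blow up the intersection of the strict transforms of $S$ and $L_i$. Let $Y$ be the resulting smooth projective variety, $Y_i$ the strict transform of $L_i$, and $H$ the pullback of the hyperplane class.

\begin{lemma}\label{lem:Y}
The following properties hold.
\begin{enumerate}
\item For non-empty $I\subseteq\{1,\dots,k\}$, the intersection $Y_I\coloneqq\bigcap_{i\in I}Y_i$ is transversal and irreducible, and it maps birationally onto a linear space of dimension $k-|I|$.
\item The restriction of $Y_1+\dots+Y_k$ to each $Y_i$ equals that of $-H$.
\item Some linear combination of $Y_1,\dots,Y_k$ is ample on every $Y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We only blow up strata of a simple normal crossing divisor, all lying over $S$. This gives~(1).

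Let $F_i$ be the total transform of the $i$-th exceptional divisor. Then $Y_i\sim H-F_i$, and the strict transform $\widetilde S$ of $S$ satisfies
\[
\widetilde S\sim(k+1)H-\sum_iF_i\sim H+\sum_iY_i.
\]
Since $\widetilde S$ is disjoint from every $Y_i$, we get~(2).

The N\'eron--Severi group of $Y$ is generated by $H$ and the $F_i$, hence by $\widetilde S$ and the $Y_i$. To obtain~(3), write an ample class in these generators and drop the term in $\widetilde S$.
\end{proof}

\subsection{The intersection numbers}

Let $W_\Z$ be the lattice with basis $a$, $b$, and $y_{s,i}$ for $1\leq s\leq r$ and $1\leq i\leq k_s$. Let $m$ be its rank and $W\coloneqq W_\Z\otimes\R$. We denote by $U\subset W$ the span of the $y_{s,i}$, and by $y$ their sum. We define linear forms $V_0,\dots,V_r$ on $\Sym^dW$ as follows.

The form $V_0$ vanishes on the ideal generated by $U$, and $V_0(a^jb^{d-j})\coloneqq\binom dj$.

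For $s\geq1$, let $Y$ be the variety of Section~\ref{sec:aux} for $k=k_s$, and let $X_s\coloneqq Y\times\PP^{d-k_s}$. Let $\iota_s\colon W\to N^1(X_s)_\R$ be the linear map that sends $y_{s,i}$ to the pullback of $Y_i$, sends $b$ to the hyperplane class of the second factor, and sends all the other basis vectors to zero. Then $V_s$ is the pullback by $\iota_s$ of the intersection form of $X_s$.

For an integer $n$, to be chosen large, we set
\[
V\coloneqq nV_0+V_1+\dots+V_r.
\]

Consider the classes $w\in W$ which have positive coefficients on $a$ and $b$, and such that $\iota_s(w)$ is ample on $Y_i\times\PP^{d-k_s}$ for all $s$ and $i$. They form an open convex cone, which is non-empty by Lemma~\ref{lem:Y}. We fix a basis $w_1,\dots,w_m$ of $W_\Z$ inside this cone. This choice does not depend on $n$.

\subsection{The fan}

We construct the fan by Gale duality. Consider the sets
\[
E_0\coloneqq\{o,p_1,\dots,p_d\},\qquad E_s\coloneqq\{o,(s,1),\dots,(s,k_s)\}\quad\text{for }1\leq s\leq r,
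\]
any two of which share only the element $o$. Let $\Delta$ be the simplicial complex whose faces are the proper subsets of $E_0,\dots,E_r$. Thus,
\begin{equation}\label{eq:wedge}
\Delta\simeq S^{d-1}\vee S^{q_1}\vee\dots\vee S^{q_r}.
\end{equation}
Let $G$ be a further set with $(d+1)m$ elements, and let $E$ be the union of $G$ and the $E_s$. To each $i\in E$, we attach a vector $D_i\in W_\Z$ by setting
\[
D_{p_j}\coloneqq a,\qquad D_{(s,i)}\coloneqq y_{s,i},\qquad D_o\coloneqq a-y,
\]
and by letting the family $(D_i)_{i\in G}$ consist of $d+1$ copies of each $w_j$.

Let $M$ be the kernel of the resulting map $\Z^E\to W_\Z$, let $N$ be its dual, and let $\e_i\in N$ be the $i$-th coordinate function. We define $\Sigma$ as the collection of the cones generated by $(\e_i)_{i\in\sigma}$, for the subsets $\sigma\subseteq E$ such that
\[
|\sigma|\leq d\qquad\text{and}\qquad\sigma\smallsetminus G\in\Delta.
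\]

\begin{lemma}\label{lem:fan}
$\Sigma$ is a unimodular quasi-projective fan of pure dimension $d$ with set of rays $E$. The link of each cone of dimension at most $d-2$ is connected.
\end{lemma}

\begin{proof}
Let $|\sigma|\leq d$. The family $(D_i)_{i\notin\sigma}$ contains the basis $w_1,\dots,w_m$. So the projection $M\to\Z^\sigma$ is surjective, which means that $(\e_i)_{i\in\sigma}$ is part of a basis of $N$.

For the same reason, there is $c^\sigma\in\R^E$, zero on $\sigma$ and positive elsewhere, such that $\sum_ic_i^\sigma D_i=w_1+\dots+w_m$. The linear form $c^\sigma-c^{\sigma'}\in M_\R$ is zero on $\sigma\cap\sigma'$, negative on $\sigma\smallsetminus\sigma'$, and positive on $\sigma'\smallsetminus\sigma$. Hence any two cones meet along the face spanned by their common rays. The function with values $c^\varnothing$ differs from $c^\sigma$ by a linear form, so it is strictly convex.

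Finally, any element of $G$ can be added to any cone of dimension less than $d$. This gives purity and the connectedness of the links.
\end{proof}

The map $x_i\mapsto D_i$ identifies $A^1(\Sigma)$ with $W$. It identifies $A^\bullet(\Sigma)$ with the quotient of $\Sym W$ by the products $D_\sigma\coloneqq\prod_{i\in\sigma}D_i$, for $\sigma$ not a cone.

Suppose that $\sigma\subseteq E_s\cup G$ for some $s\geq1$, and that the set $I$ of indices $i$ with $(s,i)\in\sigma$ is non-empty. Let $\varepsilon=1$ if $o\in\sigma$, and $\varepsilon=0$ otherwise. Only $V_s$ contributes to $V(D_\sigma z)$, and Lemma~\ref{lem:Y} gives
\begin{equation}\label{eq:stratum}
V(D_\sigma z)=\int_{Y_I\times\PP^{d-k_s}}H^\varepsilon\cdot\iota_s(D_{\sigma\cap G})\cdot\iota_s(z)\qquad\text{for }z\in\Sym^{d-|\sigma|}W.
\end{equation}
All the factors of $\iota_s(D_{\sigma\cap G})$ are ample on $Y_I\times\PP^{d-k_s}$.

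\begin{lemma}\label{lem:degree}
The form $V$ factors through $A^d(\Sigma)$. For $n$ large, $V(D_\eta)$ is a positive integer for every facet $\eta$.
\end{lemma}

\begin{proof}
A non-cone with at most $d$ elements contains one of the following two types of subsets.
\begin{itemize}
\item A pair consisting of an element $(s,i)$ and an element $j\in E_t\smallsetminus\{o\}$ with $t\neq s$. The factor $y_{s,i}$ is killed by all the forms other than $V_s$, and $\iota_s(D_j)=0$.
\item A set $E_s$ with $s\geq1$. Again only $V_s$ can contribute, and $\iota_s(D_{E_s})$ is a product of $k_s+1$ divisor classes pulled back from a variety of dimension $k_s$.
\end{itemize}
This proves the first assertion.

If a facet $\eta$ contains some $(s,i)$, then $V(D_\eta)>0$ by \eqref{eq:stratum}. Indeed, $\varepsilon=1$ forces $|I|<k_s$, and then $H$ is a non-zero effective class on $Y_I$. For all the other facets, $V_0(D_\eta)>0$, so it suffices to take $n$ large.
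\end{proof}

Thus $\deg\coloneqq V$ makes $\Sigma$ a tropical fan.

\subsection{The Hodge index theorem}

\begin{prop}\label{prop:lorentzian}
For $n$ large, $\Sigma$ is Lorentzian and $\bar A^1(\Sigma)=W$.
\end{prop}

\begin{proof}
Let $\tau$ be a cone of dimension $d-2$, and let $B(u,v)\coloneqq V(D_\tau uv)$. An ample class has positive square for $B$. By Theorem~\ref{thm:ross} and Lemma~\ref{lem:fan}, it suffices to show that $B$ has at most one positive eigenvalue.

If $\tau$ contains some $(s,i)$, this follows from \eqref{eq:stratum}. Indeed, on a projective manifold of dimension $e\geq2$, intersecting with $e-2$ nef classes defines a form on divisors with at most one positive eigenvalue, by the classical Hodge index theorem.

Suppose now that $\tau\subseteq E_0\cup G$. Write $B=nB_0+B'$, where $B_0(u,v)\coloneqq V_0(D_\tau uv)$. We claim that $B_0$ has signature $(1,1)$ on $W/U$. Modulo $U$, each factor of $D_\tau$ has the form $\lambda a+\mu b$ with $\lambda>0$ and $\mu\geq0$. Multiplication by it transforms a sequence of intersection numbers $(c_j)$ into $c_j'=\lambda c_{j+1}+\mu c_j$. We have
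\[
c_j'^{\,2}-c_{j-1}'c_{j+1}'=\lambda^2(c_{j+1}^2-c_jc_{j+2})+\mu^2(c_j^2-c_{j-1}c_{j+1})+\lambda\mu(c_jc_{j+1}-c_{j-1}c_{j+2}).
\]
So this operation preserves positive strictly log-concave sequences. The binomial coefficients form such a sequence, and the claim follows.

If $\tau$ contains some $p_j$, then $B'=0$ because $\iota_s(a)=0$ for all $s$, and we are done.

The remaining case is $\tau\subseteq\{o\}\cup G$. We show that $B'$ is negative definite on $U$. Let $\varepsilon\in\{0,1\}$ record whether $o\in\tau$. In the basis $(y_{s,i})$, the off-diagonal entries of $B'$ are zero for different values of $s$, and non-negative otherwise, by \eqref{eq:stratum}. By Lemma~\ref{lem:Y}, the row sums are
\begin{equation}\label{eq:rowsum}
B'(y_{s,i},y)=-\int_{Y_i\times\PP^{d-k_s}}H^{1+\varepsilon}\cdot\iota_s(D_{\tau\cap G}).
\end{equation}
They are negative, because $Y_i$ is birational to $\PP^{k_s-1}$ and $1+\varepsilon\leq2\leq k_s-1$. A symmetric matrix with non-negative off-diagonal entries and negative row sums is negative definite.

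So $B$ is negative definite on $U$. Its Schur complement on $W/U$ is the sum of $nB_0$ and a form independent of $n$. For $n$ large, $B$ is therefore non-degenerate, of signature $(1,m-1)$.

There are finitely many cones $\tau$, so one value of $n$ works for all of them. Non-degeneracy in the last case shows that no non-zero element of $W$ is numerically trivial.
\end{proof}

\subsection{The big convex function}

The relations $D_{p_j}=D_o+\sum_{s,i}D_{(s,i)}$, for $1\leq j\leq d$, are elements of $M$. Together, they define a linear map $\pi\colon N_\R\to\R^d$. Let $u_1,\dots,u_d$ be the standard basis of $\R^d$ and $u_0\coloneqq-u_1-\dots-u_d$. Then
\[
\pi(\e_{p_j})=u_j,\qquad\pi(\e_o)=\pi(\e_{(s,i)})=u_0,\qquad\pi(\e_i)=0\quad\text{for }i\in G.
\]

Let $\varphi$ be the gauge of the simplex with vertices $u_0,\dots,u_d$. It is convex, positive outside the origin, and linear on the cone generated by any $d$ of the $u_j$. A cone of $\Sigma$ has at most $d$ rays, so $f\coloneqq\varphi\circ\pi$ is conewise linear on $\Sigma$.

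The function $f$ takes value zero on the rays in $G$ and value one on all the others. Hence $\Delta_f=\Delta$, whose homotopy type is given by \eqref{eq:wedge}. The class of $f$ is $(d+1)a$, and so
\[
\deg(f^d)=n(d+1)^d>0.
\]
This proves the first part of Theorem~\ref{thm:failure}.

\subsection{The Hodge--Riemann relations in dimension four}

Let $d=4$, so that $k_s=3$ for all $s$. Lemma~\ref{lem:index} takes care of degrees zero and one on all star fans. It remains to show that, for any ample class $\omega$, the form $\Phi(z,z')\coloneqq V(zz')$ is positive definite on the primitive part of $\bar A^2(\Sigma)$.

This primitive part is the orthogonal complement of $\omega\bar A^1(\Sigma)$. The latter space has signature $(1,m-1)$, by Lemma~\ref{lem:index} and Proposition~\ref{prop:lorentzian}. It therefore suffices to prove that $\Phi$ has at most $m-1$ negative eigenvalues on $\Sym^2W$.

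For $s\geq1$, the form $V_s$ is non-zero only on monomials in $b\cdot\Sym^3U$. So the decomposition
\[
\Sym^2W=\Sym^2(\R a\oplus\R b)\ \oplus\ aU\ \oplus\ \bigl(bU\oplus\Sym^2U\bigr)
\]
is orthogonal for $\Phi$. The second summand is in the radical. The third has at most $\dim U=m-2$ negative eigenvalues, because $\Sym^2U$ is totally isotropic. The first has dimension three and contains a positive definite plane, since
\[
V_0\Bigl(\bigl(\lambda(a^2+b^2)+\mu ab\bigr)^2\Bigr)=14\lambda^2+16\lambda\mu+6\mu^2.
\]
So it has at most one negative eigenvalue. The total is at most $m-1$, and Theorem~\ref{thm:failure} follows. \qed

\section{Examples and discussions}\label{sec:discussion}

\subsection{The sign of the Euler characteristic}

For a big function, \eqref{eq:KV} would imply the inequality $(-1)^{d-1}\widetilde\chi(\Delta_f)\geq0$. Even this numerical consequence fails.

\begin{example}
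Take $d=4$ and $q_1=\dots=q_r=2$. The complex $\Delta_f$ consists of the boundary of a four-dimensional simplex and the boundaries of $r$ tetrahedra, all glued at one vertex. We get $-\widetilde\chi(\Delta_f)=1-r$, which is negative as soon as $r\geq2$.
\end{example}

\subsection{The Hodge--Riemann relations in higher dimension}

Multiply a four-dimensional example by $d-4$ copies of the complete fan in $\R$, and add to $f$ the absolute values of the new coordinates. This suspends $\Delta_f$ and preserves bigness. The numerical Chow rings of the star fans are tensor products, so they still satisfy hard Lefschetz and the Hodge--Riemann relations. In every dimension $d\geq4$, there is thus a fan with all these properties for which \eqref{eq:KV} fails in degree $d-2$.

\subsection{The threshold in the construction}

The assumption $k_s\geq3$ is needed for the sign in \eqref{eq:rowsum}. For $k_s=2$, the $Y_i$ are curves, and the row sums vanish when $o\in\tau$. Theorem~\ref{thm:low} shows that no other construction gets around this.

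\subsection{The case of tropical homology manifolds}\label{sec:smooth}

Let $\Sigma$ be a fan from Section~\ref{sec:construction}, and let $\sigma\subset G$ be a cone of dimension $d-1$. Every ray outside $\sigma$ is adjacent to it, so the one-dimensional fan $\Sigma^\sigma$ has $A^1(\Sigma^\sigma)\simeq W$. Its Chow ring does not satisfy Poincar\'e duality. By~\cite[Theorem~1.8]{AP24}, $\Sigma$ is not a tropical homology manifold. This is why the last part of Theorem~\ref{thm:failure} is stated modulo numerical equivalence.

Consequently, a proof of \eqref{eq:KV} for all matroids cannot rest only on the Hodge--Riemann inequalities for the intersection numbers of the fan and its stars. By Theorem~\ref{thm:harmonic}, it would have to rule out canonical cocycles, and the effective cycles $\gamma$ that they define in the zero set of $f$, by using some further property of Bergman fans.

\begin{thebibliography}{ALOV24}

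\bibitem[AB14]{AB} K.~Adiprasito and A.~Bj\"orner, \emph{Filtered geometric lattices and Lefschetz section theorems over the tropical semiring}, arXiv:1401.7301.

\bibitem[AHK18]{AHK} K.~Adiprasito, J.~Huh and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann.\ of Math.\ 188 (2018), 381--452.

\bibitem[ALOV24]{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, \emph{Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid}, Ann.\ of Math.\ 199 (2024), 259--299.

\bibitem[AP23]{AP23} O.~Amini and M.~Piquerez, \emph{Hodge theory for tropical fans}, arXiv:2310.15367.

\bibitem[AP24]{AP24} O.~Amini and M.~Piquerez, \emph{Tropical Feichtner--Yuzvinsky and positivity criterion for fans}, arXiv:2405.05014.

\bibitem[BL23]{BL} P.~Br\"and\'en and J.~Leake, \emph{Lorentzian polynomials on cones}, arXiv:2304.13203.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer.\ Math.\ Soc., 2011.

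\bibitem[EFL25]{EFL} C.~Eur, A.~Fink and M.~Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem[Eno93]{Eno} I.~Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}, Einstein metrics and Yang--Mills connections, Dekker, 1993, 59--68.

\bibitem[Gar73]{Gar} H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann.\ of Math.\ 97 (1973), 375--423.

\bibitem[Hac08]{Hac} P.~Hacking, \emph{The homology of tropical varieties}, Collect.\ Math.\ 59 (2008), 263--273.

\bibitem[HSWW26]{HSWW} S.~Hiatt, C.~Simpson, B.~Wang and C.~Wu, \emph{Topology and Euler characteristics of tropical varieties}, arXiv:2606.10817.

\bibitem[Kol86]{Kol} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann.\ of Math.\ 123 (1986), 11--42.

\bibitem[Pos26]{gP} \emph{Positivity of the $g$-polynomial}, preprint, arXiv:2612.50611.

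\bibitem[Ros23]{Ros} D.~Ross, \emph{Lorentzian fans}, Int.\ Math.\ Res.\ Not.\ IMRN (2023).

\bibitem[SvH19]{SvH} Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc.\ Amer.\ Math.\ Soc.\ 147 (2019), 5385--5402.

\end{thebibliography}

\end{document}
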